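\documentclass[twocolumn,english]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newtheorem{problem}{Problem}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\Min}{Min}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\dpto}{\rightsquigarrow}
\newcommand{\then}{\mathbin{;}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\height}{\mathsf{height}}
\newcommand{\Rc}{\overline{\mathbb{R}}_{+}}
\newcommand{\Nc}{\overline{\mathbb{N}}}

\begin{document}

\title{The Largest Compositional Theory\\ of Monotone Co-Design}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Monotone co-design describes a component by a Scott continuous map from
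functionality to Pareto fronts of resources. Its basic theorems, due to
Censi, state that this class is closed under interconnection and that
Kleene's algorithm solves the resulting problems. We show that both
statements fail as given, already for real-valued resources, and we
determine the best possible closure theorem. Among the subclasses that
contain the Scott continuous functions and are closed under
interconnection there is a largest one: the spaces are the Lawson compact
complete partial orders, which include all complete lattices, and the
fronts are Scott compact. In this class Kleene's algorithm converges to
the exact front and detects infeasibility in finitely many steps. The
least fixed point formula itself needs no continuity. The number of steps
is at most the height of the resource poset; this bound is optimal and can
be exponentially smaller than Censi's. Finally, if one keeps all complete
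partial orders and allows only series, parallel, and feedback composition,
then no largest class exists.
\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{compositional} method of design rests on one guarantee:
a system assembled from admissible components is an admissible component.
Without it, a subsystem cannot be replaced by a summary of its trade-offs,
and a solver that is correct on the parts may be wrong on the whole.

\subsubsection*{Monotone co-design}

In Censi's theory~\cite{censi}, functionality and resources range over
complete partial orders (CPOs). A component is admissible if the map from
functionality to the antichain of minimal resources is Scott continuous.
Theorem~1 of~\cite{censi} asserts that these Monotone Co-Design Problems
(MCDPs) are closed under interconnection. Theorem~2 expresses feedback as
a least fixed point, to be computed by Kleene's algorithm. These
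statements underlie later theory and current
software~\cite{uncertainty,briat}.

They do not hold in that generality. A Pareto front with one endpoint
missing is enough to break both (Examples~\ref{ex:series}
and~\ref{ex:kleene}). One can retreat to special classes, such as
polyhedral relations~\cite{cai} or closed relations in Euclidean
boxes~\cite{bonomi}. This paper asks exactly how much of the general
theory can be kept.

\subsubsection*{Contribution: necessary and sufficient conditions}

Theorem~\ref{thm:closure} identifies the largest class of MCDPs that is
closed under interconnection. It is described by one compactness condition
on the spaces and one on the fronts, and both are necessary.
Theorem~\ref{thm:solution} solves every problem in this class, and removes
Scott continuity from the hypotheses of the fixed point formula.
Prop.~\ref{prop:height} reduces the bound on the number of steps from the
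height of the poset of antichains to the height of the poset itself.
Theorem~\ref{thm:nolargest} shows that the analogue of
Theorem~\ref{thm:closure} for all CPOs is false, even if only series,
parallel, and feedback composition are allowed.

\subsubsection*{Outline}

Sections~\ref{sec:background} and~\ref{sec:dp} fix the definitions.
Section~\ref{sec:problem} gives the counterexamples and the question.
Section~\ref{sec:operators} reduces diagrams to a few operators.
Sections~\ref{sec:closure}, \ref{sec:solution}, and~\ref{sec:example}
prove the three theorems. Section~\ref{sec:related} reviews earlier work.

\section{Background}\label{sec:background}

The facts in this section are standard~\cite{gierz}. We write $\up S$ and
$\dn S$ for upper and lower closure, and $\Min S$ for the set of minimal
elements. Upper sets are ordered by $\supseteq$. The poset $\mathsf{A}P$
of antichains of $P$ has $A\preceq B$ iff $\up A\supseteq\up B$. The
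largest cardinality of a chain in $P$ is $\height(P)$. We put
$\Rc=[0,\infty]$ and $\Nc=\mathbb{N}\cup\{\infty\}$.

\subsubsection*{Scott topology}

A \emph{CPO} is a poset with a bottom $\bot$ in which every directed set
has a supremum; directed sets are nonempty. A subset is \emph{closed} if
it is a lower set that contains the suprema of its directed subsets, and
\emph{open} if its complement is closed. Each $\dn x$ is closed. By Zorn's
lemma, every nonempty closed set has a maximal element. Topological terms
refer to this topology unless we say otherwise. On a product we use the
Scott topology of the product order.

A map is \emph{Scott continuous} if it preserves directed suprema, or
equivalently if preimages of closed sets are closed. If
$o\colon P\times Q\to Q$ is Scott continuous, then there is a least $q$
with $o(p,q)\preceq q$, and it is a Scott continuous function of $p$.

\subsubsection*{Compactness}

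A nonempty family of sets is \emph{filtered} if the intersection of any
two members contains a member. A set $K$ is \emph{compact} iff, whenever
it meets all members of a filtered family of closed sets, it meets their
intersection. Finite sets are compact, and $K$ is compact iff $\up K$ is.

\begin{defn}[Lawson compactness]
A CPO is \emph{Lawson compact} if every family that consists of closed
sets and sets of the form $\up x$, and has the finite intersection
property, has a nonempty intersection.
\end{defn}

By Alexander's subbase lemma, this is compactness of the Lawson topology.
We do not assume that this topology is Hausdorff. Finite CPOs and complete
lattices are Lawson compact, and the property is preserved by finite
products (see Remark~\ref{rem:merge}).

\section{Co-Design Problems}\label{sec:dp}

\begin{defn}
A \emph{design problem} (DP) $H\colon F\dpto R$ between CPOs assigns to
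each $f\in F$ an upper set $H(f)\subseteq R$, such that $f\preceq f'$
implies $H(f)\supseteq H(f')$. Its \emph{fronts} are the antichains
$h(f)=\Min H(f)$.
\end{defn}

A design problem with implementation, as in~\cite{censi}, gives
$H(f)=\up\{\mathsf{eval}(i): f\preceq\mathsf{exec}(i)\}$. Every DP arises
in this way, with the feasible pairs $(f,r)$ as implementations. An
order-preserving function $g$ is identified with the DP
$f\mapsto\up g(f)$.

\begin{defn}\label{def:monotone}
A DP is \emph{monotone} if
\begin{itemize}
\item[] (M1) $H(f)=\up h(f)$ for all $f$;
\item[] (M2) $H(\sup D)=\bigcap_{d\in D}H(d)$ for all directed $D$.
\end{itemize}
\end{defn}

This is the notion of~\cite{censi}. Condition (M1), implicit there, says
that $h$ describes the problem. Given (M1), condition (M2) is Scott
continuity of $h\colon F\to\mathsf{A}R$. Indeed, the upper bounds of
$h(D)$ are the antichains contained in $\bigcap_d H(d)$, and these include
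all singletons in that set.

\subsubsection*{Interconnection}

A \emph{diagram} has finitely many nodes $H_v\colon F_v\dpto R_v$, whose
spaces are finite products of CPOs called \emph{ports}. An edge $i\to j$
joins a resource port $i$ to a functionality port $j$ with the same space.
As in the multigraph definition of~\cite{censi}, edges may share ports.

Let $P$ and $Q$ be the products of the unconnected functionality and
resource ports. Let $X$ be the product of the connected functionality
ports. A pair $(p,x)\in P\times X$ determines an argument $f_v$ for each
node; put $N(p,x)=\prod_v H_v(f_v)$. For $r\in\prod_v R_v$, let $M(r)$ be
the set of $(q,x)\in Q\times X$ such that the unconnected part of $r$ is
below $q$ and $r_i\preceq x_j$ for all edges $i\to j$. The
\emph{interconnection} is the DP $H\colon P\dpto Q$ given by
\begin{equation}\label{eq:diagram}
q\in H(p)\iff \exists x\ \exists r\in N(p,x):\ (q,x)\in M(r).
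\end{equation}

\section{Problem statement and summary of results}\label{sec:problem}

Monotone DPs are not closed under interconnection, even without cycles.

\begin{example}\label{ex:series}
Let $A=\{(a,1-a):0<a\le1\}\subseteq\Rc^2$. The DP with constant front $A$
is monotone. Followed by the projection $(x,y)\mapsto x$, it gives the set
$(0,\infty]$, which violates (M1). Now feed it instead to the Scott
continuous function $(t,x,y)\mapsto\lceil t+x\rceil$, leaving $t$
unconnected. For finite $t$ the resulting front is
\[
\Min\{\lceil t+a\rceil:0<a\le 1\}=\{\lfloor t\rfloor+1\}.
\]
This is not left continuous, so (M2) fails.
\end{example}

The step that fails in~\cite[Prop.~3]{censi} is the Scott continuity of
$A\mapsto\Min\bigcup_{a\in A}h_2(a)$. Kleene's algorithm is affected as
well.

\begin{example}\label{ex:kleene}
On $\Rc^3$ take the monotone DP with $h(t,x,y)=\{t+x\}\times A$, and close
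the loop. Feasibility requires $x>0$ and $t\ge t+x$, so $t=\infty$.
However, for every $a\in(0,1]$ the iteration passes through the points
\[
\bot,\ (0,a,1-a),\ (a,a,1-a),\ (2a,a,1-a),\ \dots
\]
Taking $a=1/n$ shows that the $n$th iterate has a point below $(1,1,1)$.
Hence $\{(1,1,1)\}$ is an upper bound of all iterates, and the true front
is not their supremum.
\end{example}

Any repaired class should still contain the single-valued maps, which are
used for sums, products, and wiring.

\begin{defn}\label{def:theory}
A \emph{theory} consists of a class of CPOs, called its spaces, and a
class of monotone DPs between them, such that:
\begin{enumerate}
\item the spaces include the complete chains and are closed under finite
products;
\item all Scott continuous functions between spaces belong to the theory;
\item if the nodes and ports of a diagram belong to the theory, so does
its interconnection.
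\end{enumerate}
\end{defn}

\begin{problem}
Decide whether there is a largest theory. If so, describe it and solve its
diagrams.
\end{problem}

\begin{defn}\label{def:compact}
A DP $H\colon F\dpto R$ is \emph{compact} if it is monotone, $F$ and $R$
are Lawson compact, and every front $h(f)$ is compact.
\end{defn}

The answer has three parts.

1) The \textbf{modeling result} (Theorem~\ref{thm:closure}) is that the
compact DPs form the largest theory.

2) The \textbf{algorithmic result} (Theorem~\ref{thm:solution}) is that
Kleene's algorithm solves all diagrams of this theory.

3) The \textbf{impossibility result} (Theorem~\ref{thm:nolargest}) is that
there is no largest class if, in Def.~\ref{def:theory}, interconnection is
replaced by series, parallel, and feedback composition.

\subsubsection*{Approach}

Forward images of antichains behave badly in the limit. We work instead
with the backward map, which sends a closed set of acceptable resources to
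the functionality achievable with them. This makes it unnecessary to
assume that $\mathsf{A}R$ is a CPO.

\section{Composition operators and decomposition}\label{sec:operators}

\begin{defn}
Series, parallel, co-product, and feedback composition are given by
\begin{align*}
(H\then G)(f)&=\textstyle\bigcup_{r\in H(f)}G(r),\\
(H\otimes G)(f,f')&=H(f)\times G(f'),\\
(H\sqcup G)(f)&=H(f)\cup G(f),\\
H^\dagger(f)&=\up\{r: r\in H(f,r)\},
\end{align*}
where $H\colon F\times R\dpto R$ in the last line. The \emph{merge}
$J_R\colon R\times R\dpto R$ is $J_R(x,y)=\up x\cap\up y$.
\end{defn}

The first four are the operators of~\cite{censi}, written for upper sets.
The merge describes two demands made on one provider. It is the
interconnection of three identities, two of which feed the same port of
the third. Writing $\Delta$ for a diagonal map, the pointwise intersection
of two DPs is
\begin{equation}\label{eq:intersection}
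H\cap G=\Delta\then(H\otimes G)\then J_R .
\end{equation}

\begin{prop}\label{prop:decomposition}
The interconnection of a diagram equals $B^\dagger\then\pi_Q$, where
$\pi_Q$ is a projection and $B$ is built from the nodes, Scott continuous
functions, and merges of ports by series and parallel composition.
\end{prop}
\begin{proof}
Up to a permutation of ports, $N$ is the parallel composition of the
nodes. The DP $M$ copies each connected resource port once for each
outgoing edge, and then merges the copies that arrive at the same port.
Define $B\colon P\times(Q\times X)\dpto Q\times X$ by
$B(p,q,x)=(N\then M)(p,x)$. Then \eqref{eq:diagram} says that $q\in H(p)$
iff $(q,x)\in B(p,q,x)$ for some $x$.
\end{proof}

\begin{defn}
A \emph{weak theory} is defined as in Def.~\ref{def:theory}, with item~3
replaced by closure under series, parallel, and feedback composition.
\end{defn}

These three operators are interconnections (feedback uses one node
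$\Delta$), so every theory is a weak theory.

\section{Compactness as compositional property}\label{sec:closure}

\begin{thm}\label{thm:closure}
The Lawson compact CPOs and the compact DPs form a theory, which is also
closed under co-products. It contains every theory.
\end{thm}
\begin{proof}
We use the proper DPs of Def.~\ref{def:proper} below. By
Prop.~\ref{prop:equivalence}, a DP between Lawson compact CPOs is compact
iff it is proper. These CPOs satisfy item~1 of Def.~\ref{def:theory} by
Remark~\ref{rem:merge}. Props.~\ref{prop:series}, \ref{prop:merge},
and~\ref{prop:loop} cover co-products and all the ingredients of
Prop.~\ref{prop:decomposition}. This proves the first assertion.

Conversely, every DP in a theory is proper, by
Prop.~\ref{prop:necessity}. This applies to the merge $J_R$ of each space
$R$ of the theory. So $R$ is Lawson compact by Prop.~\ref{prop:merge}, and
all the DPs are compact.
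\end{proof}

For $C\subseteq R$, put $H^-C=\{f: H(f)\cap C\neq\emptyset\}$.

\begin{defn}\label{def:proper}
A DP between arbitrary CPOs is \emph{proper} if
\begin{itemize}
\item[] (P1) $H^-C$ is closed for every closed $C$;
\item[] (P2) $H^-\bigcap_i C_i=\bigcap_i H^-C_i$ for every filtered family
of closed sets.
\end{itemize}
\end{defn}

Condition (P2) says exactly that every $H(f)$ is compact. A constant DP
with a compact value is therefore proper.

\begin{prop}\label{prop:series}
Scott continuous functions are proper. Series composition, parallel
composition, and co-product preserve properness.
\end{prop}
\begin{proof}
For closed $C$ we have $g^-C=g^{-1}C$ and $(H\then G)^-C=H^-G^-C$, which
settles functions and series. For co-products, finite unions preserve both
closedness and compactness.

Since $H\otimes G=(H\otimes\id)\then(\id\otimes G)$, it remains by
symmetry to treat $H\otimes\id$. For closed $C$, the slice
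$C^p=\{r:(r,p)\in C\}$ is closed, and
\[
(f,p)\in(H\otimes\id)^-C\iff f\in H^-C^p .
\]
Slicing commutes with intersections, so (P2) holds. For (P1), the set in
question is a lower set. Let $(f_i,p_i)$ be a directed family in it, with
supremum $(f,p)$. For $j\ge i$ we have
$f_j\in H^-C^{p_j}\subseteq H^-C^{p_i}$, so $f\in H^-C^{p_i}$ by (P1) for
$H$. The sets $C^{p_i}$ are filtered, with intersection $C^p$. Thus
$f\in H^-C^p$ by (P2) for $H$.
\end{proof}

\begin{prop}\label{prop:merge}
$J_R$ is proper iff $R$ is Lawson compact.
\end{prop}
\begin{proof}
Let $R$ be Lawson compact. For (P2), apply the definition to $\up x$,
$\up y$, and the sets $C_i$. For (P1), apply it to $C$ and the sets
$\up x_i,\up y_i$, where $(x_i,y_i)$ is a directed family in $J_R^-C$.

Conversely, let $J_R$ be proper. Take a family of closed sets and of sets
$\up s$, $s\in S$, with the finite intersection property. Let $C$ range
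over the finite intersections of its closed members (including $R$), and
$E$ over the finite subsets of $S$. The DP
\[
J^E(y)=\up y\cap\textstyle\bigcap_{s\in E}\up s
\]
is a series composition of the DPs $y\mapsto J_R(y,s)$, so it is proper.
The sets $Z_{C,E}=(J^E)^-C$ are thus closed. They form a filtered family
and contain $\bot$. Let $z$ be a maximal element of their intersection
$Z$. Taking $E=\emptyset$ shows that $z$ lies in every $C$.

Fix $s\in S$. Since $z\in Z_{C,E\cup\{s\}}$, some point of $C$ lies above
$z$, $s$, and $E$. That point belongs to $J_R(z,s)\cap Z_{C,E}$. By
compactness, $J_R(z,s)$ meets $Z$. Maximality of $z$ gives $z\succeq s$.
So $z$ lies in every member of the family.
\end{proof}

\begin{rem}\label{rem:merge}
In a complete lattice, $J_R$ is the Scott continuous function $\vee$. Up
to a permutation, $J_{R\times R'}=J_R\otimes J_{R'}$. Hence complete
lattices, and finite products of Lawson compact CPOs, are Lawson compact.
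By \eqref{eq:intersection}, the intersection of two proper DPs into a
Lawson compact CPO is proper.
\end{rem}

\begin{prop}\label{prop:loop}
Let $R$ be Lawson compact and $H\colon F\times R\dpto R$ proper. Define
$U_0(f)=R$ and
\begin{equation}\label{eq:iterates}
U_{n+1}(f)=\bigcup_{r\in U_n(f)}H(f,r)\cap\up r .
\end{equation}
Then all $U_n$ and $H^\dagger$ are proper, and for every closed $C$,
\begin{equation}\label{eq:key}
(H^\dagger)^-C=\bigcap_n U_n^-C .
\end{equation}
\end{prop}
\begin{proof}
The DP $S(f,r)=H(f,r)\cap\up r$ is proper by Remark~\ref{rem:merge}. Since
$U_0$ is the constant function $\bot$ and
$U_{n+1}=\Delta\then(\id\otimes U_n)\then S$, all $U_n$ are proper. Both
(P1) and (P2) for $H^\dagger$ then follow from \eqref{eq:key}, which we
now prove.

If $r\in H(f,r)$, then $r\in U_n(f)$ for all $n$. This gives the inclusion
$\subseteq$.

For the converse, fix $f$ such that every $U_n(f)$ meets $C$. The DP
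$S_f=S(f,\cdot)$ is proper, so the sets
\[
C_0=C,\qquad C_{n+1}=S_f^-C_n
\]
are closed. They decrease, because $S_f(r)\subseteq\up r$. The set $C_n$
consists of the points from which $n$ steps of $S_f$ can reach $C$. It is
nonempty because $U_n(f)$ meets $C$, and so it contains $\bot$.

Therefore $C_\infty=\bigcap_n C_n$ is closed and nonempty, and has a
maximal element $z$. By (P2), $S_f^-C_\infty=C_\infty$. So $C_\infty$
contains a point of $H(f,z)\cap\up z$, and by maximality this point is
$z$. Thus $z\in H(f,z)$ and $z\in C$.
\end{proof}

\begin{prop}\label{prop:equivalence}
A proper DP is monotone and has compact fronts. Conversely, if $R$ is
Lawson compact and $H\colon F\dpto R$ satisfies (M2) and has compact
values, then $H$ is proper.
\end{prop}
\begin{proof}
Let $H$ be proper. The set $H^-\dn r=\{f:r\in H(f)\}$ is closed, which is
(M2). If $T$ is a nonempty chain in $H(f)$, then $H(f)$ meets each
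$\dn t$, $t\in T$, and hence their intersection. So $T$ has a lower bound
in $H(f)$, and Zorn's lemma gives (M1). The front is compact because its
upper closure is.

For the converse, let $D\subseteq H^-C$ be directed, with $C$ closed. By
Lemma~\ref{lem:wf} below, $C$ meets $\bigcap_d H(d)=H(\sup D)$.
\end{proof}

\begin{prop}\label{prop:necessity}
Every DP in a weak theory is proper.
\end{prop}
\begin{proof}
Let $H\colon F\dpto R$ belong to it. The indicator $\chi_O$ of an open set
is a Scott continuous map to the chain $\{0,1\}$. For closed $C$ we have
$f\in H^-C$ iff $0\in(H\then\chi_{R\setminus C})(f)$. So (M2) for this
composite gives (P1).

Suppose some $H(f)$ is not compact. Among its open covers with no finite
subcover, choose one of least cardinality $\kappa$, and index it by
ordinals as $(O_\beta)_{\beta<\kappa}$. For $\alpha<\kappa$, the family
$(O_\beta)_{\beta<\alpha}$ does not cover $H(f)$: otherwise it would have
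a finite subcover, by minimality. The ordinal interval $[0,\kappa]$ is a
complete chain, and
\[
O=\textstyle\bigcup_{\beta<\kappa}(\beta,\kappa]\times O_\beta
\]
is open in $[0,\kappa]\times R$. So $G=(\id\otimes H)\then\chi_O$ belongs
to the weak theory. Now $0\in G(\alpha,f)$ iff $(O_\beta)_{\beta<\alpha}$
fails to cover $H(f)$. This holds for all $\alpha<\kappa$, but not for
their supremum $\kappa$, contrary to (M2).
\end{proof}

This proof uses neither feedback nor shared ports, nor condition (M1).
Thus every monotone DP with a noncompact front loses Scott continuity in
an acyclic diagram whose other nodes are single-valued.

\begin{lem}[Xi and Lawson~\cite{xilawson}]\label{lem:wf}
In a Lawson compact CPO, let $(K_i)$ be a filtered family of compact upper
sets. A closed set that meets every $K_i$ meets $\bigcap_i K_i$.
Consequently $\bigcap_i K_i$ is compact.
\end{lem}
\begin{proof}
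We recall the argument. By compactness and Zorn's lemma, the closed set
contains a minimal closed set $C$ that meets every $K_i$. The DP
$y\mapsto\up y\cap K_i$ is proper, so $\dn(K_i\cap C)$ is closed. This
subset of $C$ meets every $K_j$, and hence equals $C$. A maximal element
of $C$ therefore lies in every $K_i$. For the last claim, apply the first
to the intersection of a filtered family of closed sets that meet
$\bigcap_i K_i$.
\end{proof}

\subsubsection*{Checking the condition}

A monotone DP with finite fronts between complete lattices is
automatically compact. For numerical models there is an exact test.

\begin{prop}\label{prop:numerical}
Let $F$ and $R$ be finite products of copies of $\Rc$ and $\Nc$. A DP
$H\colon F\dpto R$ is compact iff its graph $\{(f,r):r\in H(f)\}$ is
closed in the usual topology.
\end{prop}
\begin{proof}
In the usual topology a directed set converges to its supremum. If
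$x_k\to x$, then $\inf_{l\ge k}x_l$ increases to $x$ and
$\sup_{l\ge k}x_l$ decreases to $x$. In particular, Scott open sets are
open in the usual topology, which is compact. So a closed graph gives (M2)
and compact values, and Prop.~\ref{prop:equivalence} applies.

Conversely, let $H$ be compact, $r_k\in H(f_k)$, and $(f_k,r_k)\to(f,r)$.
Put $d_k=\inf_{l\ge k}f_l$ and $u_m=\sup_{l\ge m}r_l$. Then
$u_m\in H(d_k)$ for all $k,m$, so $u_m\in H(f)$ by (M2). By compactness,
$H(f)$ meets $\bigcap_m\dn u_m=\dn r$.
\end{proof}

\section{Solution of compact MCDPs}\label{sec:solution}

By Prop.~\ref{prop:decomposition}, it suffices to solve one loop.

\begin{thm}\label{thm:solution}
Let $R$ be Lawson compact, and let $H\colon F\times R\dpto R$ be a DP with
compact values. Fix $f\in F$.

(a) With no continuity assumption, $H^\dagger(f)$ is the upper closure of
its front, and it is the least fixed point, among upper sets, of
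\[
\Psi(U)=\textstyle\bigcup_{r\in U}H(f,r)\cap\up r .
\]

(b) Suppose that $H$ also satisfies (M2). Let $A_0=\{\bot\}$ and
\begin{equation}\label{eq:kleene}
A_{n+1}=\Min\textstyle\bigcup_{r\in A_n}\up h(f,r)\cap\up r .
\end{equation}
Then $\bigcap_n\up A_n=H^\dagger(f)$, so the front of $H^\dagger(f)$ is
$\sup_n A_n$. Every open set that contains $H^\dagger(f)$ contains $A_n$
for all large $n$. In particular, the problem is infeasible iff
$A_n=\emptyset$ for some finite $n$.
\end{thm}
\begin{proof}
(a) Let $\Phi=\{r:r\in H(f,r)\}$. We first prove a claim: if $T$ is a
nonempty chain, and each $t\in T$ lies in $H(f,t')$ for some $t'\in T$,
then $T$ has a lower bound in $\Phi$.

Let $L$ be the set of lower bounds of $T$. The sets $\dn t$ ($t\in T$) and
$\up l$ ($l\in L$) have the finite intersection property. They thus have a
common point $z$, and $L=\dn z$. Since $z$ is below every $t'$, we have
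$T\subseteq H(f,z)$. By compactness, $H(f,z)$ meets
$\bigcap_t\dn t=\dn z$. So $z\in\Phi$, as claimed.

Applied to chains in $\Phi$, the claim and Zorn's lemma give
$\up\Phi=\up\Min\Phi$. From the definitions, $\Psi(\up\Phi)=\up\Phi$. Let
$U$ be any fixed point and $x_0\in U$. We can choose successively
$x_{k+1}\in U$ with $x_{k+1}\preceq x_k$ and $x_k\in H(f,x_{k+1})$. The
claim gives $x_0\in\up\Phi$. Hence $U\subseteq\up\Phi$, so $\up\Phi$ is
least for the order $\supseteq$.

(b) By Prop.~\ref{prop:equivalence}, $H$ is proper. The iterates $U_n$ of
Prop.~\ref{prop:loop} are proper, so they satisfy (M1). The set
$H(f,r)\cap\up r$ shrinks as $r$ grows, so the union in
\eqref{eq:iterates} can be restricted to minimal $r$. By induction,
$U_n(f)=\up A_n$, and these sets decrease. Now apply \eqref{eq:key} to
$C=\dn x$ for each $x$, and to the complement of the given open set. The
last assertion is the case of the empty open set.
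\end{proof}

Part (a) applies to any diagram with Lawson compact ports whose nodes have
compact values, whether or not they are continuous. Indeed, each value of
$B$ is obtained by composing constant proper DPs with $M$, so it is
compact.

Part (b) does need (M2). On $\Rc$, let $h(r)=\{(1+r)/2\}$ for $r<1$ and
$h(r)=\{2\}$ otherwise. The iterates tend to $1$, while the solution is
$2$.

\begin{rem}
The operator displayed in~\cite{censi} intersects $\up r$ with the
antichain $h(f,r)$, whereas the worked example there uses $\up h(f,r)$, as
we do. The upper closure is needed. On the lattice $\{\bot,a,b,\top\}$
with $a,b$ incomparable, let $h(\bot)=\{a,b\}$, $h(a)=\{b\}$,
$h(b)=\{a\}$, and $h(\top)=\{\top\}$. Without the upper closure the second
iterate is empty, although $\top$ is feasible. Example~\ref{ex:kleene}
applies to both versions.
\end{rem}

\subsection{Complexity of the solution}

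In~\cite[Prop.~5]{censi} the number of steps is bounded by
$\height(\mathsf{A}R)$, which equals $|R|+1$ for finite $R$.

\begin{prop}\label{prop:height}
If $\height(R)=k<\infty$, the iterates \eqref{eq:iterates} of any DP
satisfy $U_k(f)=H^\dagger(f)$. For every such CPO $R$ there is a proper DP
for which $k-1$ steps are not enough.
\end{prop}
\begin{proof}
If $x\in U_k(f)$, there are $r_0\preceq\dots\preceq r_k=x$ with
$r_{j+1}\in H(f,r_j)$. Two consecutive terms coincide, which gives a
feasible point below $x$. The other inclusion always holds.

For sharpness, take a chain $\bot=c_1\prec\dots\prec c_k$. Let $H(r)$ be
the union of the sets $\up c_{j+1}$ over all $j<k$ with $r\preceq c_j$.
Its values are compact, and each $H^-C$ is a finite union of sets
$\dn c_j$, so it is proper. We get $U_n=\up c_{n+1}$ for $n<k$ and
$U_k=\emptyset$.
\end{proof}

For $d$ resources with $m$ levels each, the bound falls from $m^d+1$ to
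$d(m-1)+1$. The same argument gives a residual estimate on $[0,1]^d$:
every point of $U_n(f)$ lies above some $r'\in H(f,r)$ with
$\|r'-r\|_1\le d/n$.

\subsection{Relations with infinite fronts}

Infinite fronts are handled in~\cite{uncertainty} by relaxing the
components, which yields bounds on the solution. In the compact theory,
the optimistic bounds converge whenever those of the components do.

\begin{prop}
At each node of a diagram with Lawson compact ports, let
$H_v^0\supseteq H_v^1\supseteq\cdots$ be compact DPs with pointwise
intersection $H_v^\infty$. Then the interconnections satisfy
$H^\infty(p)=\bigcap_{k<\infty}H^k(p)$.
\end{prop}
\begin{proof}
The DP $(k,f)\mapsto H_v^k(f)$ on $\Nc\times F_v$ has compact values by
Lemma~\ref{lem:wf}. It satisfies (M2) in each argument, and hence jointly,
so it is compact by Prop.~\ref{prop:equivalence}. Interconnect these DPs,
leaving the new ports unconnected. By Theorem~\ref{thm:closure} the result
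satisfies (M2). Apply (M2) to the chain $(k,\dots,k,p)$, $k<\infty$.
\end{proof}

\section{Extended example: two incompatible theories}\label{sec:example}

The necessity of Lawson compactness in Theorem~\ref{thm:closure} came from
shared ports. One might hope to recover all CPOs by giving them up. By
Props.~\ref{prop:series} and~\ref{prop:equivalence} and the proof of
Prop.~\ref{prop:necessity}, this works for series and parallel composition
alone, where the proper DPs are the largest class. With feedback, no such
description is possible.

\begin{thm}\label{thm:nolargest}
There are two weak theories, each with all CPOs as its spaces, that are
not contained in a common weak theory. Hence there is no largest weak
theory.
\end{thm}
\begin{proof}
We construct DPs $\widehat G$ and $\widehat K$ below. Each belongs to a
weak theory on all CPOs (Prop.~\ref{prop:safe}), but no weak theory
contains both (Prop.~\ref{prop:clash}).
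\end{proof}

\subsubsection*{Two finite components}

Let $V=\{\bot,-,+\}$, with $-$ and $+$ incomparable. Let $W$ consist of a
bottom $\bot$ and the zigzag
\[
w_{-2}\succ w_{-1}\prec w_0\succ w_1\prec w_2 .
\]
Define $G\colon V\dpto W$ and $K\colon W\dpto V$ by
\begin{gather*}
G(\bot)=W\setminus\{\bot\},\qquad G(\pm)=\{w_{\pm2}\},\\
K(w)=\{v: w\notin G(v)\}.
\end{gather*}
Thus $K(\bot)=V$, $K(w_{\pm2})=\{\mp\}$, and $K(w)=\{-,+\}$ otherwise. A
cycle through $G$ and $K$ is infeasible by definition. In contrast, any
number of copies of just one of them can be satisfied together.

\begin{lem}\label{lem:solvable}
Let $Z\colon X\dpto Y$ be either $G$ or $K$. For every $n$ and every
order-preserving $g\colon Y^n\to X^n$, there is $y\in Y^n$ with
$y_j\in Z(g_j(y))$ for all $j$.
\end{lem}
\begin{proof}
For $K$, start from $y=(\bot,\dots,\bot)$. As long as some $j$ has
$y_j=\bot$ and $g_j(y)\neq\bot$, update that coordinate. Set $y_j=+$ if
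$g_j(y)\succeq w_{-1}$; otherwise $g_j(y)\succeq w_1$, and set $y_j=-$.
This stops after at most $n$ updates, and $g(y)$ only increases. We have
$+\in K(w)$ for all $w\succeq w_{-1}$, $-\in K(w)$ for all $w\succeq w_1$,
and $\bot\in K(\bot)$. So the final $y$ is a solution.

For $G$, we use the usual topology on the cube $[-2,2]^n$. Let
$\rho\colon[-2,2]\to W$ take the values $w_{-2},\dots,w_2$ on
\[
[-2,-1),\quad\{-1\},\quad(-1,1),\quad\{1\},\quad(1,2],
\]
respectively, and apply it coordinatewise. Every $t$ has a neighborhood on
which $\rho\succeq\rho(t)$. So, for each $j$, the two sets
$O_j^\pm=\{t:g_j(\rho(t))=\pm\}$ are disjoint and open in the cube. Using
distance functions, choose a continuous $\varphi_j$ that is positive on
$O_j^+$ and negative on $O_j^-$.

Consider the map that replaces each $t_j$ by $t_j+\varphi_j(t)$, truncated
to $[-2,2]$. By Brouwer's theorem it has a fixed point $t$. Put
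$y=\rho(t)$. If $g_j(y)=\pm$, then $t_j=\pm2$, so $y_j=w_{\pm2}$. If
$g_j(y)=\bot$, we only need $y_j\neq\bot$, which always holds.
\end{proof}

\subsubsection*{Adding an infinite tail}

For a finite CPO $Y$, let $\widehat Y$ be $Y$ together with a chain
$T=\{c_0\succ c_1\succ\cdots\}$ placed above all of $Y$. In a finite
product of such posets every directed set has a greatest element, so these
are CPOs. Extend $Z\colon X\dpto Y$ to
$\widehat Z\colon\widehat X\dpto\widehat Y$ by
\[
\widehat Z(x)=Z(x)\cup T\ \ (x\in X),\qquad
\widehat Z(c_k)=\{c_0,\dots,c_k\}.
\]

\begin{prop}\label{prop:clash}
No weak theory contains both $\widehat G$ and $\widehat K$.
\end{prop}
\begin{proof}
Close the loop around $\widehat G\then\widehat K$. Every $c_k$ is
feasible. If $v\in V$ were feasible, there would be $w\in\widehat G(v)$
with $v\in\widehat K(w)$. The second condition forces $w\in W$ and
$w\notin G(v)$, contradicting the first. So the loop gives the set $T$,
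which has no minimal element, and (M1) fails.
\end{proof}

The fronts of $\widehat G$ and $\widehat K$ have at most two points. So on
arbitrary CPOs, even finite fronts do not rescue the closure theorem
of~\cite{censi}.

\begin{prop}\label{prop:safe}
For $Z=G$, and also for $Z=K$, there is a weak theory on all CPOs that
contains $\widehat Z$.
\end{prop}
\begin{proof}
Write $Z\colon X\dpto Y$. Take $n\ge0$, CPOs $P$ and $Q$, and Scott
continuous maps
\[
g\colon P\times\widehat Y^n\to\widehat X^n,\qquad
o\colon P\times\widehat Y^n\to Q .
\]
Call $y$ a \emph{solution at $p$} if $y_j\in\widehat Z(g_j(p,y))$ for all
$j$. It is then a solution at every $p'\preceq p$. Consider the class of
all DPs of the form
\begin{equation}\label{eq:normal}
H(p)=\up\{o(p,y): y\text{ is a solution at }p\}.
\end{equation}
It contains the Scott continuous functions ($n=0$) and $\widehat Z$
($n=1$, $g=p$, $o=y$).

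\emph{Closure.} For parallel composition, juxtapose the data. For the
series composition of $(g,o)$ and $(g',o')$, use the constraint map
$\bigl(g(p,y),g'(o(p,y),y')\bigr)$ and the output $o'(o(p,y),y')$.

For feedback, let $H\colon P\times Q\dpto Q$. Then $q\in H(p,q)$ iff some
solution $y$ at $(p,q)$ has $o(p,q,y)\preceq q$. Let $m(p,y)$ be the least
$q$ that satisfies this inequality; $m$ is Scott continuous. Lowering $q$
to $m(p,y)$ keeps $y$ a solution. Hence $H^\dagger$ has the form
\eqref{eq:normal}, with constraint map $g(p,m(p,y),y)$ and output $m$.

\emph{Monotonicity.} Let $E(p)$ be the upper closure of the set of
solutions at $p$. Since $H=\Delta\then(\id\otimes E)\then o$, it is enough
to show that $E$ is proper.

Let $I$ be a directed set, $(p_i)_{i\in I}$ an increasing family with
supremum $p$, and $(C_i)_{i\in I}$ a decreasing family of closed sets.
Suppose that $y^i\in C_i$ is a solution at $p_i$ for each $i$. We will
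find a solution at $p$ in $\bigcap_i C_i$. Constant $C_i$ then gives (P1),
and constant $p_i$ gives (P2).

Fix an ultrafilter on $I$ that contains all the sets $\{i:i\ge i_0\}$, and
use ``almost all'' with respect to it. Call a coordinate $j$ \emph{stable}
if $y^i_j$ equals one value $s_j$ for almost all $i$, and \emph{free}
otherwise. A free coordinate avoids any given finite set for almost all
$i$. In particular, it lies in $T$ for almost all $i$. Let $L$ be the set
of $y$ with $y_j=s_j$ for stable $j$ and $y_j\in Y$ for free $j$.

Fix $y\in L$. Then $y\preceq y^i$, and so $y\in C_i$, for almost all $i$.
Such $i$ are cofinal, so $y\in\bigcap_i C_i$. The directed family
$g(p_i,y)$ has a greatest element, which is $g(p,y)$. Hence, for almost
all $i$,
\[
g(p,y)=g(p_i,y)\preceq g(p_i,y^i),
\]
and therefore $y^i_j\in\widehat Z(g_j(p,y))$ for all $j$. For stable $j$,
this says that $y$ satisfies the $j$th constraint at $p$. For free $j$, it
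shows that $\widehat Z(g_j(p,y))$ is infinite, so $g_j(p,y)\in X$.

On $L$, the free coordinates of $g(p,\cdot)$ thus define an
order-preserving map $Y^l\to X^l$, where $l$ is their number.
Lemma~\ref{lem:solvable} gives a point of $L$ that satisfies the free
constraints as well. It is the required solution.
\end{proof}

Requiring co-products does not change Theorem~\ref{thm:nolargest}. The
three operators distribute over finite unions, so the finite co-products
of DPs of the form \eqref{eq:normal} again form a weak theory.

\section{Discussion of related work}\label{sec:related}

\subsubsection*{Co-design}

The model, the operators, the reduction to one loop, and the iteration are
due to Censi~\cite{censi}. Later accounts treat DPs as arbitrary
order-compatible relations~\cite{fong,zardini}. These are closed under
interconnection, but need have neither fronts nor a convergent iteration.
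Cai et al.~\cite{cai} prove closure for polyhedral relations and give
exact algorithms for them. Bonomi et al.~\cite{bonomi} assume closed
relations in bounded boxes, and use merges to represent shared ports.
Props.~\ref{prop:necessity} and~\ref{prop:numerical} show that, on
numerical CPOs, closedness is forced by compositionality. To our
knowledge, the maximality in Theorem~\ref{thm:closure}, feedback closure
on all Lawson compact CPOs, and Theorem~\ref{thm:nolargest} are new.

\subsubsection*{Domain theory}

Proper DPs are upper semicontinuous compact-valued maps. Their description
by backward maps, and their closure under series composition, go back to
Smyth~\cite{smyth}. On stably compact spaces they correspond to closed
relations between compact ordered spaces~\cite{jkm}. In that Hausdorff
setting, closure under interconnection is a routine compactness argument.
Prop.~\ref{prop:loop} does without the Hausdorff property.

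Lemma~\ref{lem:wf} and its proof idea are from Xi and
Lawson~\cite{xilawson}. Prop.~\ref{prop:merge} is a variant of the
characterization of Lawson compactness through the sets $\up x\cap\up y$
by Jia, Jung, and Li~\cite{jjl}. A descending chain above incomparable
points, used in Section~\ref{sec:example}, is a classical obstruction to
this property~\cite{jung}; see also~\cite{xiaojia}.

\subsubsection*{Fixed points of set-valued maps}

Extremal-element arguments for fixed points of order-preserving
multifunctions go back at least to Smithson~\cite{smithson}. Straccia,
Ojeda-Aciego, and Dam\'asio~\cite{straccia} study minimal fixed points and
individual orbits on complete lattices. The existence of minimal solutions
in Theorem~\ref{thm:solution}(a) belongs to this tradition. Composition
requires more, namely control of the whole solution set as a function of a
parameter, and identity~\eqref{eq:key} supplies it. The use of Brouwer's
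theorem in Lemma~\ref{lem:solvable} follows the usual proof of the
Poincar\'e--Miranda theorem.

\section{Conclusions}

Scott continuity alone is not preserved by interconnection. The
restrictions needed are exactly Lawson compactness of the spaces and
compactness of the fronts; for numerical models they amount to a closed
feasibility relation. Under these restrictions Kleene's algorithm is exact
in the limit, infeasibility is detected in finitely many steps, and
convergent relaxations of the components give convergent relaxations of
the system. Beyond Lawson compact spaces, a modeling language must forbid
some shared ports and must also choose between incompatible components. We
have not classified those choices.

\end{document}
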